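\documentclass[11pt]{amsproc}
\usepackage{amssymb,amsmath,amsthm,enumerate,booktabs}
\usepackage{url,hyperref}
\hypersetup{citecolor=blue, linkcolor=blue, colorlinks=true}
\usepackage[margin=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}[theorem]{Result}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand\PG{\mathsf{PG}}
\newcommand\calQ{\mathcal{Q}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\title[On the smallest intriguing sets of type 4]{On the smallest intriguing sets of type 4\\ of the Penttila-Williford scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{elliptic quadric, intriguing set, generalised quadrangle}
\subjclass[2020]{05E30, 51E12}

\begin{document}

\begin{abstract}
Bamberg and Metsch (2019) showed that an intriguing set of type 4 of the Penttila-Williford association scheme has at least $q^2(q-1)$ points, and they determined the sets of this size. We obtain both the bound and the characterisation from one double count, which is the same for every prime power $q>2$.
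\end{abstract}

\maketitle

\section{Introduction}

The study of \emph{hemisystems} of the elliptic quadric $\calQ=\mathsf{Q}^-(5,q)$, the point sets containing half of every line, goes back to Segre \cite{Segre}. A line has $q+1$ points, so these sets require $q$ to be odd. Penttila and Williford \cite{PW} found a counterpart for even $q$ by deleting a non-tangent hyperplane $H$. For every $q>2$, the remaining set $X=\calQ\setminus H$ carries a fixed-point-free involution $\sigma$ and a $4$-class association scheme, with eigenspaces $V_0,\dots,V_4$. A nonempty proper subset of $X$ is an \emph{intriguing set of type $i$}, where $1\le i\le 4$, if its characteristic vector lies in $V_0\oplus V_i$ (cf.\ \cite{DS}). The \emph{relative hemisystems} of Penttila and Williford have type 1.

Bamberg and Metsch \cite{BM} studied all four types. We give short proofs of their Theorems 1.1 and 1.2. The first of these describes the action of $\sigma$, and serves here as preparation.

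\begin{theorem}[Paraphrase of Theorem \ref{conjugates}]\label{intro_conjugates}
An intriguing set of type 2 or 4 is a union of $\sigma$-orbits. An intriguing set of type 1 or 3 has exactly one point in each $\sigma$-orbit on $X$, and so has size $\frac12|X|$.
\end{theorem}

The second is our main concern.

\begin{theorem}[Paraphrase of Theorem \ref{main}]\label{intro_main}
Every intriguing set of type 4 has at least $q^2(q-1)$ points. Those with exactly $q^2(q-1)$ points are the sets $p^\perp\cap X$ with $p\in H\cap\calQ$.
\end{theorem}

In \cite[Section 5]{BM}, the two halves of Theorem \ref{intro_main} have separate proofs. The bound comes from a divisibility condition, obtained by intersecting with a specially constructed set of type 2, together with a bound on partial ovoids when $q=4$. For the characterisation, weights are attached to the points of $H\cap\calQ$ and summed over lines, conics, and elliptic and hyperbolic sections, with different computations for odd and even $q$. Bamberg and Lansdown \cite{BL} later derived the size $\frac12|X|$ in Theorem \ref{intro_conjugates} from vanishing Krein parameters, but we know of no other proof of Theorem \ref{intro_main}.

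Our approach is to take two noncollinear points of a set $Y$ of type 4, and to count the collinear pairs consisting of one of their common neighbours and a point of $Y$. Applied once, this count shows that $Y$ contains two collinear points. Applied again, it shows that the point $p$ in which their line meets $H$ satisfies
\[
|Y|+|p^\perp\cap Y|\ge 2q^2(q-1).
\]
The bound and the case of equality can both be read off from this inequality.

The idea of counting against the common neighbours of two points is borrowed from Bamberg, Devillers and Schillewaert \cite{BDS}. They gave the two points weight $q$ and their common neighbours weight $1$, and used the resulting weighted tight set to reprove that nontrivial $m$-ovoids of generalised quadrangles of order $(q,q^2)$ are hemisystems; see \cite{BLL} for the same method in near polygons. What we add is the choice of the two points: if one is collinear to the image of the other under $\sigma$, then only one common neighbour lies in $H$.

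\section{Preliminaries}

Throughout, $q>2$ is a prime power, $\calQ$ is an elliptic quadric of $\PG(5,q)$ with polarity $\perp$, and $H$ is a hyperplane for which $H\cap\calQ$ is a parabolic quadric $\mathsf{Q}(4,q)$. We write $x\sim y$, and call $x$ and $y$ \emph{collinear} or \emph{neighbours}, if they are distinct points on a line of $\calQ$. The word \emph{noncollinear} is also reserved for distinct points. For noncollinear $x,y\in\calQ$, we denote the set of their common neighbours by $T(x,y)$.

We need the following standard facts. Part (iii) holds in every generalised quadrangle of order $(q,q^2)$, by a theorem of Bose and Shrikhande \cite{BS}.

\begin{result}[{see \cite[1.2.4 and Section 3.1]{PT}}]\label{quadric}\leavevmode
\begin{enumerate}[(i)]
\item If $\ell$ is a line of $\calQ$, then every point of $\calQ\setminus\ell$ has exactly one neighbour on $\ell$.
\item For noncollinear $x,y\in\calQ$, the set $T(x,y)$ is an elliptic quadric $\mathsf{Q}^-(3,q)$. It has $q^2+1$ points and spans the solid $\langle x,y\rangle^\perp$.
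\item Three pairwise noncollinear points of $\calQ$ have exactly $q+1$ common neighbours.
\item Every point of $H\cap\calQ$ is on exactly $q(q-1)$ lines of $\calQ$ that are not contained in $H$.
\end{enumerate}
\end{result}

For the quadric, (iii) says only that the polar plane of a plane meeting $\calQ$ in a conic again meets $\calQ$ in a conic. Part (iv) holds because the point is on $q^2+1$ lines of $\calQ$, of which $q+1$ lie in $H$.

\section{The Penttila--Williford scheme}

The set $X:=\calQ\setminus H$ has $q^2(q^2-1)$ points. Let $\sigma$ be the involutory central collineation with axis $H$ and centre $H^\perp$ that preserves $\calQ$. It fixes every point of $H$, and it sends $x\in X$ to its \emph{conjugate} $x^\sigma$, the second point of $\calQ$ on the secant line $\langle x,H^\perp\rangle$. In particular, conjugate points are noncollinear.

A pair $(x,y)\in X\times X$ belongs to $R_0$ if $x=y$, to $R_1$ if $x\sim y^\sigma$, to $R_3$ if $x\sim y$, to $R_4$ if $x=y^\sigma$, and to $R_2$ otherwise. Let $A_i$ be the adjacency matrix of $R_i$. We write $\chi_Y\in\mathbb{R}^X$ for the characteristic vector of a subset $Y$ of $X$, and put $j:=\chi_X$. Two columns of the matrix of eigenvalues are enough for our purposes, and they fix the numbering of the types, which is that of \cite[Section 3]{BM}.

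\begin{result}[\cite{PW}]\label{eigenvalues}
The relations $R_0,\dots,R_4$ form an association scheme on $X$. On its mutually orthogonal eigenspaces $V_0=\langle j\rangle,V_1,\dots,V_4$, the matrices $A_3$ and $A_4$ have the following eigenvalues.
\[
\begin{array}{cccccc}
\toprule
 & V_0 & V_1 & V_2 & V_3 & V_4\\
\midrule
A_3 & (q-1)(q^2+1) & -(q^2+1) & q-1 & q-1 & -(q-1)^2\\
A_4 & 1 & -1 & 1 & -1 & 1\\
\bottomrule
\end{array}
\]
\end{result}

The matrix $A_3+(q-1)^2I$ therefore has kernel $V_4$, and it multiplies $j$ by $q(q^2-1)=|X|/q$. Since the component of $\chi_Y$ in $V_0$ is $\frac{|Y|}{|X|}j$, a nonempty proper subset $Y$ of $X$ has type 4 if and only if
\begin{equation}\label{type4}
A_3\chi_Y=\frac{|Y|}{q}\,j-(q-1)^2\chi_Y.
\end{equation}

\begin{example}[{Sets of type 4, from \cite[Example 3.2]{BM}}]\label{cone}
Let $p\in H\cap\calQ$ and $Y=p^\perp\cap X$. This set consists of $q$ points from each of the $q(q-1)$ lines in Result \ref{quadric}(iv), so $|Y|=q^2(q-1)$. By Result \ref{quadric}(i), a point of $Y$ has $q-1$ neighbours in $Y$, and a point of $X\setminus Y$ has $q(q-1)$, one on each line. Thus \eqref{type4} holds.
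\end{example}

\begin{theorem}\label{conjugates}
Let $Y$ be an intriguing set of type $i$. If $i$ is even, then $Y^\sigma=Y$. If $i$ is odd, then $Y^\sigma=X\setminus Y$.
\end{theorem}

\begin{proof}
Write $\chi_Y=cj+v$ with $c=|Y|/|X|$ and $v\in V_i$. Then $\chi_{Y^\sigma}=A_4\chi_Y=cj+(-1)^iv$, which equals $\chi_Y$ when $i$ is even. When $i$ is odd, $\chi_Y+\chi_{Y^\sigma}=2cj$. So $2c$ is an integer, and $0<c<1$ forces $2c=1$.
\end{proof}

We will also need to know how $T(x,y)$ meets $H$ in two situations.

\begin{lemma}\label{trace}
Let $x,y\in X$.
\begin{enumerate}[(a)]
\item If $x$ and $y$ are noncollinear and $T(x,y)\subseteq H$, then $y=x^\sigma$.
\item If $x\sim y^\sigma$, then $x$ and $y$ are noncollinear and $T(x,y)$ has exactly one point in $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Result \ref{quadric}(ii) we have $\langle x,y\rangle^\perp\subseteq H$, so the line $\langle x,y\rangle$ passes through $H^\perp$.

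(b) Let $p$ be the point of $H$ on the line $\ell=\langle x,y^\sigma\rangle$ of $\calQ$. Conjugate points are noncollinear, so $y\notin\ell$. Applying $\sigma$ to $y^\sigma\sim p$ shows that $p$ is the unique neighbour of $y$ on $\ell$. Hence $x$ and $y$ are noncollinear and $p\in T(x,y)$. Any point of $T(x,y)\cap H$ is fixed by $\sigma$, and so is collinear to both $x$ and $y^\sigma$. By Result \ref{quadric}(i) it lies on $\ell$, and therefore equals $p$.
\end{proof}

\section{Intriguing sets of type 4}

In this section $Y$ is an intriguing set of type 4, and $d(z)$ denotes the number of neighbours in $Y$ of a point $z\in\calQ$. Equation \eqref{type4} says that
\begin{equation}\label{degrees}
d(z)=\begin{cases}
|Y|/q-(q-1)^2&\text{if }z\in Y,\\
|Y|/q&\text{if }z\in X\setminus Y.
\end{cases}
\end{equation}
The following double count gives us information on the values of $d$ in $H$.

\begin{lemma}\label{count}
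If $x$ and $y$ are noncollinear points of $Y$, then
\[
\sum_{z\in T(x,y)}d(z)\ge (q-1)\bigl(|Y|+2q^2\bigr).
\]
\end{lemma}

\begin{proof}
For $w\in Y$, let $t(w)$ be the number of neighbours of $w$ in $T(x,y)$, and let $e(w)$ be the number of its neighbours in $\{x,y\}$. We claim that
\[
t(w)\ge q+1-q\,e(w).
\]
Suppose first that $w\ne x,y$. If $e(w)=0$, the claim is Result \ref{quadric}(iii). If $e(w)=1$, say $w\sim x$, then the neighbour of $y$ on the line $\langle w,x\rangle$ is different from $w$ and $x$. It lies in $T(x,y)$, so $t(w)\ge1$. If $e(w)=2$, the right-hand side is negative. Finally, for $w\in\{x,y\}$ we have $e(w)=0$ and $t(w)=q^2+1$, so the claim holds with $q(q-1)$ to spare.

Summing over $w\in Y$ and using \eqref{degrees} for $x$ and $y$, we obtain
\begin{align*}
\sum_{z\in T(x,y)}d(z)=\sum_{w\in Y}t(w)
&\ge (q+1)|Y|-q\bigl(d(x)+d(y)\bigr)+2q(q-1)\\
&=(q-1)|Y|+2q(q-1)^2+2q(q-1)\\
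&=(q-1)\bigl(|Y|+2q^2\bigr).\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{edge}
The set $Y$ contains two collinear points.
\end{lemma}

\begin{proof}
Suppose not. Then $d$ vanishes on the nonempty set $Y$, so $|Y|=q(q-1)^2$ by \eqref{degrees}. As $q>2$, we have $|Y|>2$, and we can choose $x,y\in Y$ with $y\notin\{x,x^\sigma\}$. By Lemma \ref{count},
\[
\sum_{z\in T(x,y)}d(z)\ge (q-1)\bigl(q(q-1)^2+2q^2\bigr)=(q^2+1)\cdot q(q-1).
\]
The sum has $q^2+1$ terms. If $z\in H$, then $d(z)\le q(q-1)$ by Result \ref{quadric}(iv), since no line of $\calQ$ has two points in $Y$. If $z\notin H$, then $d(z)\le (q-1)^2<q(q-1)$ by \eqref{degrees}. Hence $T(x,y)\subseteq H$, contrary to Lemma \ref{trace}(a).
\end{proof}

\begin{theorem}\label{main}
Let $q>2$ be a prime power, and let $Y$ be an intriguing set of type 4 of the Penttila-Williford scheme. Then $|Y|\ge q^2(q-1)$, with equality if and only if $Y=p^\perp\cap X$ for some $p\in H\cap\calQ$.
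\end{theorem}

\begin{proof}
By Lemma \ref{edge}, there are $x,x'\in Y$ with $x\sim x'$. Let $y$ be the conjugate of $x'$, which lies in $Y$ by Theorem \ref{conjugates}. By Lemma \ref{trace}(b), the points $x$ and $y$ are noncollinear, and $T(x,y)$ consists of one point $p\in H$ and $q^2$ points of $X$. Since $d\le |Y|/q$ on $X$, Lemma \ref{count} gives
\[
(q-1)\bigl(|Y|+2q^2\bigr)\le d(p)+q|Y|,
\]
and therefore
\[
2q^2(q-1)\le |Y|+d(p)\le 2|Y|.
\]
This proves the bound. If $|Y|=q^2(q-1)$, then $d(p)=|Y|$, that is, $Y\subseteq p^\perp\cap X$. By Example \ref{cone}, these two sets have the same size, so they coincide. The same example gives the converse.
\end{proof}

\end{document}
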